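\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defn}[lemma]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}

\title{\bf Symmetry and isolated singularities for elliptic equations with mixed reaction terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\bf Abstract} We classify the isolated singularities of positive solutions of $-\Delta u=u^p+M|\nabla u|^{\frac{2p}{p+1}}$ in dimension $N\ge3$, for all $M>0$ and all $1<p\le\frac{N+2}{N-2}$, with no symmetry or growth assumption. We also determine the behaviour at infinity in exterior domains and all the positive solutions in $\R^N\setminus\{0\}$. The main step is an extension of the symmetry theorems of Caffarelli, Gidas and Spruck to equations $-\Delta u=f(u,|\nabla u|)$.}

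\tableofcontents

\section{Introduction}

This article is devoted to the singularities of positive solutions, radial or not, of
\begin{equation}\label{E}
-\Delta u=u^p+M|\nabla u|^{q},\qquad q=\frac{2p}{p+1},
\end{equation}
where $p>1$ and $M\in\R$. The domain is a punctured ball, the exterior of a ball, or $\R^N\setminus\{0\}$. Throughout, $N\ge3$ and solutions are of class $C^2$. Equation \eqref{E} belongs to the family
\begin{equation}\label{Eth}
-\Delta u=u^p+M|\nabla u|^{\theta},
\end{equation}
whose study began, for $M<0$, with Chipot and Weissler \cite{CW} and Serrin and Zou \cite{SZ}. When $\theta=q$ neither reaction term becomes negligible at any scale, because the equation is preserved by
\[
T_k[u](x)=k^{\beta}u(kx),\qquad \beta=\frac2{p-1},\quad k>0 .
\]
We set
\[
K=N-2-\beta,\qquad L=K-\beta,\qquad g(s)=s^{p-1}+M\beta^qs^{q-1}-\beta K .
\]
Thus $K>0$ means $p>\frac N{N-2}$, and $L\le0$ means $p\le p_S:=\frac{N+2}{N-2}$. If $K>0$, the function $g$ has exactly one positive zero $X_M$, and $U_M(x)=X_M|x|^{-\beta}$ solves \eqref{E}. If $K\le0\le M$, it has none.

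For $M=0$ the local theory is classical. Isolated singularities were described by Lions \cite{Lions} for $p<\frac N{N-2}$, by Aviles \cite{Av} for $p=\frac N{N-2}$, by Gidas and Spruck \cite{GS} for $\frac N{N-2}<p<p_S$, and by Caffarelli, Gidas and Spruck \cite{CGS} for $p=p_S$. The last paper also proves that singular solutions in $\R^N\setminus\{0\}$ are radial; see \cite{CLi,JLX} for further developments. Above $\frac N{N-2}$, the proofs use an energy functional or the Kelvin transform. When $M\ne0$, equation \eqref{E} is not variational, and the Kelvin transform produces a term of unknown sign.

The radial solutions of \eqref{E} were analysed by Bidaut-V\'eron, Garcia-Huidobro and V\'eron \cite{BGV1}. For $M>0$ and $\frac N{N-2}<p\le p_S$ they found a positive radial solution $W_M$ in $\R^N\setminus\{0\}$ such that
\begin{equation}\label{W}
\lim_{x\to0}|x|^\beta W_M(x)=X_M,\qquad \lim_{|x|\to\infty}|x|^{N-2}W_M(x)\in(0,\infty),
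\end{equation}
see \cite[Theorem A']{BGV1}. Without symmetry, the known results for $M>0$ are a priori estimates and Liouville theorems. After partial results in \cite{BGV2}, Ma, Wu and Zhang \cite{MWZ} proved that \eqref{E} has no positive solution in $\R^N$ if $M>0$ and $p\le p_S$. Liu and Shi \cite{LS1} extended this to \eqref{Eth} for all $0<\theta\le p_S$. Singularities of \eqref{Eth} with $M<0$ are studied in \cite{BV}. To our knowledge, the behaviour of nonradial solutions of \eqref{E} near an isolated singularity was open for $M>0$ and $p>\frac N{N-2}$. Our main result determines it up to and including the Sobolev exponent.
\medskip

\noindent{\bf Theorem A} {\it Let $M>0$ and $1<p\le p_S$, and let $u$ be a positive solution of \eqref{E} in $B_R\setminus\{0\}$. Then either $u$ extends to a $C^2$ solution in $B_R$, or the following holds as $x\to0$.\smallskip

\noindent 1- If $p<\frac N{N-2}$, then $|x|^{N-2}u(x)\to\ell$ for some $\ell\in(0,\infty)$.\smallskip

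\noindent 2- If $p=\frac N{N-2}$, then $|x|^{N-2}\bigl(\ln\frac1{|x|}\bigr)^{N-1}u(x)\to\frac1{N-2}\bigl(\frac{N-1}M\bigr)^{N-1}$.\smallskip

\noindent 3- If $\frac N{N-2}<p\le p_S$, then $|x|^{\beta}u(x)\to X_M$.}
\medskip

In particular, the oscillating singularities which exist for $p=p_S$ and $M=0$ all disappear as soon as $M>0$. There is a similar result at infinity.
\medskip

\noindent{\bf Theorem A'} {\it Let $M>0$ and $1<p\le p_S$, and let $u$ be a positive solution of \eqref{E} in $\R^N\setminus\overline B_R$. Then $p>\frac N{N-2}$ and, as $|x|\to\infty$, either $|x|^\beta u(x)\to X_M$, or $|x|^{N-2}u(x)$ has a finite positive limit.}
\medskip

The global solutions are exactly the radial ones found in \cite{BGV1}.
\medskip

\noindent{\bf Theorem B} {\it Let $M>0$ and $\frac N{N-2}<p\le p_S$. The positive solutions of \eqref{E} in $\R^N\setminus\{0\}$ are $U_M$ and the functions $T_k[W_M]$, $k>0$.}
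\medskip

Since all these functions are singular, Theorem B contains the Liouville theorem of \cite{MWZ}. The bound on $p$ cannot be improved in statements valid for all $M>0$. Indeed, let $p>p_S$. By \cite[Theorems A, A']{BGV1}, there are positive entire solutions for small $M>0$, and for $M$ in a suitable interval there are radial solutions such that $|x|^\beta u$ is a nonconstant periodic function of $\ln|x|$.

These theorems rest on a symmetry result for the general equation
\begin{equation}\label{F}
-\Delta u=f(u,|\nabla u|).
\end{equation}
We assume that $f:(0,\infty)\times[0,\infty)\to[0,\infty)$ is locally Lipschitz continuous and that
\begin{gather}
\xi\mapsto f(s,\xi)\ \text{ is nondecreasing},\tag{H1}\\
f(\kappa^{N-2}s,\kappa^{N-1}\xi)\le\kappa^{N+2}f(s,\xi)\quad\text{for all }\kappa\ge1.\tag{H2}
\end{gather}
We say that (H2) is \emph{strict} if the inequality is strict whenever $\kappa>1$ and $\xi>0$. For $f=f(s)$, (H2) is the usual condition that $s^{-p_S}f(s)$ be nonincreasing. Equation \eqref{Eth} satisfies the assumptions when $M\ge0$, $p\le p_S$ and $1\le\theta\le\frac{N+2}{N-1}$. This covers \eqref{E}, since $q\le\frac{N+2}N$ for $p\le p_S$.

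We write $r=|x|$, and we denote by $\bar u(r)$ the spherical mean of $u$ and by $\nabla_Tu=\nabla u-u_r\frac xr$ its tangential gradient.
\medskip

\noindent{\bf Theorem C} {\it Let $f$ be as above and let $u$ be a positive solution of \eqref{F}.\smallskip

\noindent 1- Suppose that the domain is $\R^N\setminus\{0\}$. If $u$ has no $C^2$ extension to $\R^N$, or if {\rm(H2)} is strict, then $u$ is radial and $0\le-ru_r\le(N-2)u$.\smallskip

\noindent 2- Suppose that the domain is $B_R\setminus\{0\}$. Then $\ell=\lim_{x\to0}|x|^{N-2}u(x)$ exists in $[0,\infty)$. If $\ell=0$, then near the origin
\[
|\nabla u|\le \frac{Cu}{r},\qquad|\nabla_Tu|\le Cu,\qquad u(x)=\bar u(r)\bigl(1+O(r)\bigr).
\]
3- Suppose that the domain is $\R^N\setminus\overline B_R$ and that $\bar u(r)\to0$ as $r\to\infty$. Then near infinity
\[
|\nabla u|\le \frac{Cu}{r},\qquad|\nabla_Tu|\le\frac{Cu}{r^2},\qquad u(x)=\bar u(r)\bigl(1+O(r^{-1})\bigr).
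\]}

The proof uses moving spheres \cite{LZhu,LZhang,JLX}, but we move simultaneously all the spheres contained in a ball. Comparison across the smaller spheres gives a sharp gradient inequality in the ball. This inequality says exactly that the term of unknown sign is favourable, so that the ordinary maximum principle applies to the largest sphere.

Two earlier ideas are related to this argument. That such comparisons imply a gradient bound is known from conformal geometry: see Schoen's convexity theorem for balls \cite{Sch}, and \cite[Appendix A]{LN} with the references there. Liu and Shi \cite{LS1,LS2} introduced the idea of varying the centre of inversion in order to control a gradient term, and the exponent $\frac{N+2}{N-1}$ already occurs in their work. They treat entire solutions, by a contact argument in which the radius is a slowly varying function of the centre. Symmetry about a singular point requires spheres whose radius is almost equal to their distance from centre to singularity, and their comparison does not include these.

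Finally, Theorem A-3 persists for some negative values of $M$ and for some supercritical exponents.
\medskip

\noindent{\bf Theorem D} {\it Let $\frac N{N-2}<p_0\le p_S$ and $M_0\ge0$, with $(p_0,M_0)\ne(p_S,0)$. There exists $\varepsilon_0>0$ such that, if $|p-p_0|+|M-M_0|<\varepsilon_0$, every positive solution of \eqref{E} in $B_R\setminus\{0\}$ either extends to a $C^2$ solution in $B_R$ or satisfies $|x|^\beta u(x)\to X_M$ as $x\to0$.}
\medskip

The number $\varepsilon_0$ is obtained by compactness. We do not determine the optimal range of $M$ when $p>p_S$, nor the optimal range of negative $M$.

\section{General properties of the Kelvin transforms}

In this section $f$ satisfies the assumptions of Theorem C. These are preserved by dilations. Hence we may suppose that $u\in C^2(\Omega)$ is a positive solution of \eqref{F}, where $(\Omega,\Gamma)$ is one of the pairs
\[
(\R^N\setminus\{0\},\emptyset),\qquad(\overline B_1\setminus\{0\},\partial B_1),\qquad(\R^N\setminus B_1,\partial B_1).
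\]
The function $u$ is positive and superharmonic. Comparing it with a constant in $B_1\setminus\{0\}$ and with a multiple of $|y|^{2-N}$ outside $B_1$, we find $m_0>0$ such that
\begin{equation}\label{low}
u(y)\ge m_0(1+|y|)^{2-N}\quad\text{in }\Omega .
\end{equation}

\subsection{Admissible balls}

The balls in which we invert are open and have their closure in $\Omega\setminus\Gamma$. For such a ball $B=B_\lambda(a)$ we put
\[
x^*=a+\frac{\lambda^2(x-a)}{|x-a|^2},\qquad u_B(x)=\Bigl(\frac\lambda{|x-a|}\Bigr)^{N-2}u(x^*).
\]

\begin{defn}
The ball $B$ is admissible if $u_B\le u$ in $\Omega\setminus B$. It is totally admissible if every ball contained in $B$, including $B$, is admissible.
\end{defn}

Admissibility is clearly preserved when the centre and the radius converge to those of another such ball.

\begin{lemma}\label{grad}
1- If $|e|=1$ and $B_\rho(x-\rho e)$ is admissible, then
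\begin{equation}\label{dir}
-e\cdot\nabla u(x)\le\frac{N-2}{2\rho}\,u(x).
\end{equation}
2- If $B_\lambda(a)$ is totally admissible and $z=x-a$ satisfies $0<|z|<\lambda$, then
\begin{equation}\label{key}
|\nabla u(x)|\le\Xi[u](x):=\frac1\lambda\Bigl|\,|z|\nabla u(x)+(N-2)u(x)\frac z{|z|}\Bigr| .
\end{equation}
Moreover $|\nabla\ln u|\le\frac{N-2}{\lambda-|z|}$ in $B_\lambda(a)$, and therefore
\begin{equation}\label{har}
2^{2-N}u(a)\le u\le2^{N-2}u(a)\quad\text{in }\overline B_{\lambda/2}(a).
\end{equation}
\end{lemma}

\begin{proof}
1- Let $B=B_\rho(x-\rho e)$. Its outer normal at $x$ is $e$. The function $u-u_B$ vanishes at $x$ and is nonnegative outside $B$. Hence, at $x$,
\[
\partial_eu\ge\partial_eu_B=-\partial_eu-\frac{N-2}\rho u .
\]

2- Put $G=\frac{\nabla u(x)}{(N-2)u(x)}$. For a unit vector $e$ let $\rho=\frac{\lambda^2-|z|^2}{2(\lambda-z\cdot e)}$. Then $0<\rho<\lambda$ and $|z-\rho e|=\lambda-\rho$, so that $B_\rho(x-\rho e)\subset B_\lambda(a)$. Inequality \eqref{dir} reads
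\[
e\cdot\bigl(z-(\lambda^2-|z|^2)G\bigr)\le\lambda .
\]
As $e$ is arbitrary, $|(\lambda^2-|z|^2)G-z|\le\lambda$. This implies $|G|\le(\lambda-|z|)^{-1}$, and \eqref{har} follows by integration along rays. If instead we square the inequality, subtract $|z|^2$ and divide by $\lambda^2-|z|^2$, we obtain
\[
\lambda^2|G|^2\le|z|^2|G|^2+2z\cdot G+1=\Bigl|\,|z|G+\frac z{|z|}\Bigr|^2,
\]
which is \eqref{key}.
\end{proof}

\subsection{The transformed equation}

\begin{lemma}\label{ineq}
Let $B=B_\lambda(a)$ be totally admissible and let $D=\{x\in\overline B\setminus\{a\}:x^*\in\Omega\}$. Then $w=u_B-u$ is nonnegative in $D$, and there is a constant $C$ such that
\begin{equation}\label{lin}
\Delta w\le C(w+|\nabla w|)\quad\text{in the interior of }D .
\end{equation}
If $\Omega=\R^N\setminus\{0\}$ and {\rm(H2)} is strict, then $w\not\equiv0$.
\end{lemma}

\begin{proof}
Write $v=u_B$. For $x\in D$ put $y=x^*$ and $\kappa=\lambda/|x-a|\ge1$. Then
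\begin{equation}\label{inout}
w(x)=\kappa^{N-2}(u-u_B)(y)\ge0 .
\end{equation}
We have $u(y)=(|x-a|/\lambda)^{N-2}v(x)$, and the differential of $y\mapsto x$ is $\kappa^{-2}$ times an orthogonal map. Therefore
\[
u(y)=\kappa^{2-N}v(x),\qquad|\nabla u(y)|=\kappa^{1-N}\,\Xi[v](x).
\]
The Kelvin identity and (H2) give
\begin{equation}\label{super}
-\Delta v(x)=\kappa^{N+2}f\bigl(u(y),|\nabla u(y)|\bigr)\ge f\bigl(v(x),\Xi[v](x)\bigr).
\end{equation}
On the other hand, by \eqref{key} and (H1),
\begin{equation}\label{sub}
-\Delta u(x)\le f\bigl(u(x),\Xi[u](x)\bigr).
\end{equation}
Hence $\Delta w\le f(u,\Xi[u])-f(v,\Xi[v])$.

The pair $(u,\Xi[u])$ stays in a compact subset of $(0,\infty)\times[0,\infty)$, and
\[
|\Xi[v]-\Xi[u]|\le|\nabla w|+\frac{N-2}\lambda w .
\]
At points where $w+|\nabla w|\le1$, \eqref{lin} follows from the local Lipschitz continuity of $f$. At the other points it follows from $\Delta w\le\sup_D f(u,\Xi[u])<\infty$, which holds because $f\ge0$.

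If $w\equiv0$, then \eqref{super} and \eqref{sub} force equality in \eqref{super}. When (H2) is strict, this implies $\nabla u=0$ in $\Omega\setminus\overline B$. If $\Omega=\R^N\setminus\{0\}$ this is impossible, because $u=u_B$ is positive and tends to $0$ at infinity.
\end{proof}

\begin{lemma}\label{open}
Let $B=B_\lambda(a)$ be totally admissible, and suppose that
\begin{equation}\label{strict}
u_B\not\equiv u\ \text{ in }\Omega\setminus B\qquad\text{and}\qquad u_B<u\ \text{ on }\Gamma .
\end{equation}
Then $B'=B_{\lambda'}(a')$ is admissible for all $(a',\lambda')$ close to $(a,\lambda)$.
\end{lemma}

\begin{proof}
The interior of $D$ is connected. By \eqref{lin}, the strong maximum principle and Hopf's lemma \cite[Chapter 3]{GT}, $w$ is positive there and its outer normal derivative on $\partial B$ is negative. By \eqref{strict}, $w$ is also positive on the image of $\Gamma$.

The closure of $D$ contains at most two points outside $D$, namely $a$ and $0^*$. Let $b$ be such a point and put $\rho=|x-b|$. Choose $\delta\le\min\{1,\frac1{2C}\}$ so that $\{0<\rho\le\delta\}$ lies in the interior of $D$, and let $m=\min_{\rho=\delta}w>0$. For $\varepsilon>0$ the function
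\[
\psi=\frac m2\Bigl(1+\frac{\rho^2}{\delta^2}\Bigr)-\varepsilon\rho^{-1/2}
\]
is less than $m$ in $\{0<\rho\le\delta\}$, tends to $-\infty$ at $b$, and satisfies
\[
\Delta\psi\ge\frac{Nm}{\delta^2}+\frac\varepsilon4\rho^{-5/2}>C\Bigl(m+\frac m\delta+\frac\varepsilon2\rho^{-3/2}\Bigr)\ge C(m+|\nabla\psi|).
\]
At a negative minimum of $w-\psi$ we would have $w<m$, $\nabla w=\nabla\psi$ and $\Delta w\ge\Delta\psi$, in contradiction with \eqref{lin}. Thus $w\ge\psi$. Letting $\varepsilon\to0$, we get $w\ge m/2$ near $b$.

It follows from \eqref{inout} that, for every $\eta>0$,
\begin{equation}\label{gap}
\inf\bigl\{|y-a|^{N-2}(u-u_B)(y):y\in\Omega,\ |y-a|\ge\lambda+\eta\bigr\}>0 .
\end{equation}
Fix $\eta$ so small that the derivative of $u-u_B$ along the rays from $a$ is positive in the shell $\bigl||y-a|-\lambda\bigr|\le3\eta$. As $(a',\lambda')\to(a,\lambda)$, the function $u_{B'}$ tends to $u_B$ in $C^1$ on this shell. So $u-u_{B'}$, which vanishes on $\partial B'$, increases along the rays from $a'$ for $\lambda'\le|y-a'|\le\lambda+2\eta$. The remaining points of $\Omega\setminus B'$ satisfy $|y-a|\ge\lambda+\eta$. There $|y-a|^{N-2}(u_{B'}-u_B)$ tends to $0$ uniformly, and \eqref{gap} concludes the proof.
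\end{proof}

\subsection{The continuation argument}

\begin{prop}\label{cont}
Let $B^0=B_{\lambda_0}(a_0)$ have its closure in $\Omega\setminus\Gamma$. If every totally admissible ball $B\subset B^0$ satisfies \eqref{strict}, then $B^0$ is totally admissible.
\end{prop}

\begin{proof}
We first show that all sufficiently small balls $B=B_\lambda(a)\subset B^0$ are admissible. Choose $r_0>0$ such that the closed $r_0$-neighbourhood of $B^0$ lies in $\Omega\setminus\Gamma$, and $r_0|\nabla\ln u|\le\frac{N-2}2$ in this neighbourhood. For $|e|=1$, the function $s\mapsto s^{\frac{N-2}2}u(a+se)$ is then nondecreasing on $(0,r_0]$. This gives $u_B(y)\le u(y)$ for $\lambda\le|y-a|\le r_0$. For $|y-a|\ge r_0$, \eqref{low} bounds $|y-a|^{N-2}u(y)$ from below by a positive constant independent of $a$, whereas
\[
|y-a|^{N-2}u_B(y)\le\lambda^{N-2}\sup_{B^0}u .
\]
Hence there is $\lambda_1>0$ such that $B$ is admissible whenever $\lambda\le\lambda_1$.

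Let $\bar\lambda$ be the supremum of the radii $s\le\lambda_0$ for which $B_s(a_0)$ is totally admissible. Then $\bar\lambda>0$, and $B_{\bar\lambda}(a_0)$ is totally admissible by continuity. If $\bar\lambda<\lambda_0$, there are non-admissible balls $B^j\subset B_{s_j}(a_0)$ with $s_j\downarrow\bar\lambda$. Their radii exceed $\lambda_1$, so a subsequence converges to a ball $B\subset B_{\bar\lambda}(a_0)$. This ball is totally admissible, hence satisfies \eqref{strict}. By Lemma \ref{open}, the balls $B^j$ of the subsequence are eventually admissible, a contradiction.
\end{proof}

\subsection{Proof of Theorem C}

We shall use the elementary fact that
\begin{equation}\label{avoid}
0\notin\overline B_\rho(x-\rho e)\iff 2\rho\,x\cdot e<|x|^2 .
\end{equation}

\subsubsection{The punctured space}

Condition \eqref{strict} holds for every totally admissible ball. If (H2) is strict, this follows from Lemma \ref{ineq}. If $u$ has no $C^2$ extension, it follows because $u_B$ is $C^2$ near the origin. By Proposition \ref{cont}, all balls with closure in $\R^N\setminus\{0\}$ are admissible.

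If $x\cdot e\le0$, we may let $\rho\to\infty$ in \eqref{dir}, which yields $e\cdot\nabla u(x)\ge0$. Hence $\nabla_Tu=0$ and $u_r\le0$. Taking $e=x/r$ and $\rho\uparrow r/2$, we get $-ru_r\le(N-2)u$. \qed

\subsubsection{The punctured ball}

The function $u$ extends to a superharmonic function in $B_1$, and the Riesz decomposition (see also \cite{BL}) gives
\begin{equation}\label{riesz}
u(x)=\ell|x|^{2-N}+\int_{B_1}|x-y|^{2-N}d\nu(y)+h(x).
\end{equation}
Here $\ell\ge0$, $h$ is harmonic in $B_1$, and $\nu$ is a finite measure whose density is a positive multiple of $f(u,|\nabla u|)$. Recall that the mean of $|\cdot-y|^{2-N}$ over $B_s(a)$ is at most $C\min\{s^{2-N},|a-y|^{2-N}\}$.

Let $\varepsilon\le\frac1{16}$ and let $B=B_\lambda(a)\subset B_\varepsilon$ be totally admissible. For $y\in\Gamma$ we have $|y-a|\ge\frac12$ and $y^*\in B_{\lambda/2}(a)$. We use \eqref{har}, average \eqref{riesz} over $B_{\lambda/2}(a)$, and split the integral with respect to $\nu$ at radius $\sqrt\varepsilon$. This gives
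\begin{equation}\label{bdry}
\max_\Gamma u_B\le C\lambda^{N-2}u(a)\le C\Bigl[\ell\Bigl(\frac\lambda{|a|}\Bigr)^{N-2}+\nu(B_{\sqrt\varepsilon})+\varepsilon^{\frac{N-2}2}\Bigr],
\end{equation}
with $C$ independent of $B$ and $\varepsilon$. The last two terms tend to $0$ with $\varepsilon$. Averaging \eqref{riesz} over balls centred at the origin, we also find by dominated convergence that
\begin{equation}\label{L1}
s^{N-2}u(s\,\cdot)\to\ell\,|\cdot|^{2-N}\quad\text{in }L^1_{\rm loc}(\R^N)\text{ as }s\to0 .
\end{equation}

Suppose first that $\ell=0$. For small $\varepsilon$, the right-hand side of \eqref{bdry} is less than $\min_\Gamma u$. By Proposition \ref{cont}, every ball with closure in $B_\varepsilon\setminus\{0\}$ is admissible. Let $0<r<\varepsilon/3$. By \eqref{avoid}, we may use \eqref{dir} with $\rho=\varepsilon/3$ if $x\cdot e\le0$, and with $\rho\uparrow r/2$ if $e=x/r$. Thus
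\[
|\nabla_T\ln u|\le\frac{3(N-2)}{2\varepsilon},\qquad-\frac{N-2}r\le\frac{u_r}u\le\frac{3(N-2)}{2\varepsilon}.
\]
The oscillation of $\ln u$ on $\partial B_r$ is therefore $O(r)$, and all the asserted estimates follow.

Suppose next that $\ell>0$. A ball $B_\lambda(a)$ contained in $B_{\delta|x|}(x)$ satisfies $\lambda/|a|\le\delta/(1-\delta)$. If $\delta$ and $|x|$ are small, \eqref{bdry} and Proposition \ref{cont} show that $B_{\delta|x|}(x)$ is totally admissible. Hence $|\nabla\ln u(x)|\le\frac{N-2}{\delta|x|}$.

In both cases $r|\nabla\ln u|$ is bounded near the origin. So the convergence in \eqref{L1} is uniform on the unit sphere, that is, $|x|^{N-2}u(x)\to\ell$. \qed

\subsubsection{The exterior domain}

Let $R_1\ge2$ and let $B=B_\lambda(a)\subset\{|x|>R_1\}$ be totally admissible. For $y\in\Gamma$ put
\[
z=y^*,\qquad\omega=\frac\lambda{|y-a|}<1,\qquad d=\dist(y,B)\ge1,\qquad\delta=\dist(z,\partial B)=\omega d .
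\]
Then $|z|\le1+d+\delta\le3d$, so that $\omega|z|/3\le\delta<|z|$. The ball $B_\delta(z)$ is totally admissible. If $|x|=3|z|$, then $2|z|\le|x-z|\le4|z|$, and the inverse of $x$ with respect to $\partial B_\delta(z)$ lies in $B_{\delta/2}(z)$. By \eqref{har},
\[
u(x)\ge\Bigl(\frac\delta{4|z|}\Bigr)^{N-2}2^{2-N}u(z)\ge\Bigl(\frac\omega{24}\Bigr)^{N-2}u(z)=24^{2-N}u_B(y).
\]
Hence $\max_\Gamma u_B\le24^{N-2}\sup_{s\ge3R_1}\bar u(s)$, which is less than $\min_\Gamma u$ when $R_1$ is large. By Proposition \ref{cont}, every ball with closure in $\{|x|>R_1\}$ is admissible.

For $r>R_1$ we apply \eqref{dir} three times: with $e\perp x$ and $\rho\uparrow\frac{r^2-R_1^2}{2R_1}$, with $e=-x/r$ and $\rho\to\infty$, and with $e=x/r$ and $\rho\uparrow\frac{r-R_1}2$. We obtain
\[
|\nabla_T\ln u|\le\frac{(N-2)R_1}{r^2-R_1^2},\qquad0\le-\frac{u_r}u\le\frac{N-2}{r-R_1},
\]
and the conclusion follows. \qed

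\section{Study of singular solutions of \eqref{E} when $M\ge0$}

\subsection{Reduction to a perturbed autonomous system}

We use the variables of \cite{BGV1} for the spherical mean. For a positive solution of \eqref{E} and $t=\ln r$, let
\[
X(t)=r^\beta\bar u(r),\qquad Y(t)=-r^{\beta+1}\bar u_r(r),\qquad\sigma=\frac YX,
\]
and let $F(t)$ be $r^{\beta+2}$ times the mean of $u^p+M|\nabla u|^q$ over $\partial B_r$. Since $\beta p=(\beta+1)q=\beta+2$, averaging the equation gives
\begin{equation}\label{sys}
X_t=\beta X-Y,\qquad Y_t=-KY+F,\qquad\sigma_t=\sigma(\sigma+2-N)+\frac FX .
\end{equation}
The flux $\mu=-r^{N-1}\bar u_r=e^{Kt}Y$ satisfies $\mu_t=e^{Kt}F$.

In Lemmas \ref{red} and \ref{conv} we assume that
\begin{equation}\label{range}
1<p\le p_S,\qquad M\ge0,\qquad(p,M)\ne(p_S,0).
\end{equation}
Then $f(s,\xi)=s^p+M\xi^q$ satisfies (H1), and (H2) is strict. We treat two situations together:
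\begin{itemize}
\item[(i)] $u$ is a positive solution in a punctured ball with $\ell=0$, and $t\to-\infty$;
\item[(ii)] $u$ is a positive solution in an exterior domain, and $t\to\infty$.
\end{itemize}

\begin{lemma}\label{red}
In both situations, for large $|t|$, the functions $X$ and $\sigma$ are positive and bounded, and
\begin{gather}
|\nabla u|\le\frac{Cu}r,\qquad u=\bar u\bigl(1+O(e^{-|t|})\bigr),\label{as}\\
F=X^p+MY^q+O(e^{-|t|}X^q).\label{Fexp}
\end{gather}
\end{lemma}

\begin{proof}
By Jensen's inequality, $\mu_r\ge r^{N-1}\bar u^p>0$. In situation (i), \eqref{riesz} shows that $\mu\to(N-2)\ell=0$ as $r\to0$, so $\mu>0$.

In situation (ii), $\mu$ is increasing, so $\bar u$ is eventually monotone. If its limit were positive or infinite, we would have $\mu\ge cr^N$ for large $r$, and $\bar u$ would become negative. Hence $\bar u\to0$, and $\mu>0$ for large $r$.

In both situations Theorem C now gives \eqref{as}, and therefore $0<\sigma\le C$. Since $\bar u$ is decreasing,
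\[
\mu(r)\ge\int_{r/2}^rs^{N-1}\bar u^p\,ds\ge c\,r^N\bar u(r)^p .
\]
This means that $Y\ge cX^p$, so $X^{p-1}\le\sigma/c$ is bounded.

It follows that $u^{p-1}\le Cr^{-2}$ and $|\nabla u|^{q-1}\le Cr^{-1}$. For $\mathcal R\in O(N)$, the difference $\psi=u-u\circ\mathcal R$ thus solves a linear equation
\[
\Delta\psi+b\cdot\nabla\psi+c\,\psi=0,\qquad|b|\le Cr^{-1},\quad|c|\le Cr^{-2}.
\]
By \eqref{as}, $|\psi|\le Ce^{-|t|}\bar u$, and the values of $\bar u$ on $[r/2,2r]$ are comparable. Interior $W^{2,s}$ estimates with $s>N$ in the corresponding annulus \cite[Theorem 9.11]{GT} give $|\nabla\psi|\le Ce^{-|t|}\bar u/r$, uniformly in $\mathcal R$. Averaging over $O(N)$, we obtain the same bound for $|\nabla u-\nabla\bar u|$. Hence
\[
|\nabla u|^q=|\bar u_r|^q+O\bigl(e^{-|t|}(\bar u/r)^q\bigr),\qquad u^p=\bar u^p\bigl(1+O(e^{-|t|})\bigr).
\]
Since $X$ is bounded and $p>q$, this proves \eqref{Fexp}.
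\end{proof}

\subsection{Convergence to an equilibrium}

The following function is, up to its sign, the Lyapunov function of the radial problem found in \cite{BGV1}:
\[
E(t)=\frac12X_t^2+\int_0^{X}sg(s)\,ds .
\]

\begin{lemma}\label{conv}
In both situations, either $K>0$ and $X\to X_M$, or $X\to0$. In either case $X_t\to0$. If $X\to0$, then $\sigma\to0$ or $\sigma\to N-2$.
\end{lemma}

\begin{proof}
By \eqref{sys} and \eqref{Fexp},
\begin{equation}\label{second}
X_{tt}=-LX_t-Xg(X)+M\bigl((\beta X)^q-Y^q\bigr)+O(e^{-|t|}).
\end{equation}
We multiply by $X_t=\beta X-Y$ and use $(s_1^q-s_2^q)(s_1-s_2)\ge|s_1-s_2|^{q+1}$ for $s_1,s_2\ge0$. This yields
\begin{equation}\label{energy}
E_t\ge-LX_t^2+M|X_t|^{q+1}-Ce^{-|t|}.
\end{equation}
By \eqref{range}, the numbers $-L$ and $M$ are nonnegative and not both zero. As $E$ is bounded, $X_t^2$ or $|X_t|^{q+1}$ is integrable. Since $X_{tt}$ is bounded, $X_t\to0$.

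Suppose that $X(t_n)\to s$ with $|t_n|\to\infty$. Integrating \eqref{second} over $[t_n,t_n+1]$, we find $sg(s)=0$. The limit set of $X$ is connected, so $X$ tends to $0$ or to $X_M$.

If $X\to0$, then $F/X=O(X^{q-1})\to0$. Take a compact interval containing neither $0$ nor $N-2$. By \eqref{sys}, for large $|t|$, the derivative $\sigma_t$ has a fixed sign and is bounded away from zero whenever $\sigma$ lies in this interval. Hence the bounded function $\sigma$ converges, and its limit is $0$ or $N-2$.
\end{proof}

\subsection{Behaviour near the origin}

The next lemma holds for every real $M$.

\begin{lemma}\label{rem}
Let $\gamma>0$ satisfy $p\gamma<1$ and $(1+\gamma)(q-1)<1$. If a positive solution of \eqref{E} in a punctured ball satisfies $u+r|\nabla u|\le Cr^{-\gamma}$ near the origin, then it extends to a $C^2$ solution.
\end{lemma}

\begin{proof}
The right-hand side of \eqref{E} is integrable near $0$, because $q(1+\gamma)<2+\gamma<N$. Also $\int_{\partial B_r}(u+|\nabla u|)\to0$, so the equation holds across $0$ in the sense of distributions. Thus $u$ is locally the sum of a harmonic function and the Newtonian potential of the right-hand side.

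Suppose that $|\nabla u|\le Cr^{-\alpha}$ with $0<\alpha\le1+\gamma$. Then $|\Delta u|\le Cr^{-\max\{q\alpha,\,p\gamma\}}$. Since $p\gamma<1$, the potential representation gives $|\nabla u|\le Cr^{-\alpha'}$ for every $\alpha'\ge0$ such that $\alpha'>q\alpha-1$. Now
\[
\alpha-(q\alpha-1)\ge1-(1+\gamma)(q-1)>0 ,
\]
so $\nabla u$ is bounded after finitely many steps. The $W^{2,s}$ and Schauder estimates complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\ell$ be given by Theorem C-2. If $\ell>0$, then $p<\frac N{N-2}$, because $u^p$ is integrable near $0$ by \eqref{riesz}. This is alternative 1.

Let $\ell=0$, and apply Lemma \ref{conv}. If $X\to X_M$, then \eqref{as} gives alternative 3. If $X\to0$ and $\sigma\to0$, then $\bar u=O(r^{-\gamma})$ for every $\gamma>0$, and the singularity is removable by \eqref{as} and Lemma \ref{rem}.

There remains the case where $X\to0$ and $\sigma\to N-2$. Then $X_t/X\to-K$ as $t\to-\infty$, which forces $K\le0$. If $K<0$, then $X$ decays exponentially, and
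\begin{equation}\label{flux}
\frac{\mu_t}\mu=\frac FY=O(X^{q-1})
\end{equation}
is integrable at $-\infty$. So $\mu$ has a positive limit, which contradicts $\ell=0$.

Hence $K=0$, that is, $\beta=N-2$ and $q-1=\frac1{N-1}$. Since $p>q$ and $Y\sim(N-2)X\to0$, relations \eqref{sys} and \eqref{Fexp} give $Y_t=MY^q(1+o(1))$. By integration,
\[
(N-2)X\sim Y\sim\Bigl(\frac{N-1}{M|t|}\Bigr)^{N-1}.
\]
In view of \eqref{as}, this is alternative 2.
\end{proof}

\subsection{Behaviour at infinity and global solutions}

\begin{proof}[Proof of Theorem A']
If $K\le0$, Lemma \ref{conv} gives $X\to0$, hence $Y\to0$. This is impossible, since $Y>0$ and $Y_t=-KY+F>0$. Thus $K>0$.

If $X\to X_M$, we conclude by \eqref{as}. If $X\to0$, then $\sigma$ cannot tend to $0$, for otherwise $X_t/X\to\beta>0$. Hence $\sigma\to N-2$ and $X$ decays exponentially. By \eqref{flux}, $\mu$ has a finite positive limit, and so does $r^{N-2}\bar u=\mu/\sigma$. Again \eqref{as} gives the result.
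\end{proof}

\begin{prop}\label{glob}
Assume \eqref{range} and $K>0$. Every positive solution of \eqref{E} in $\R^N\setminus\{0\}$ is radial. Either it is $U_M$, or it satisfies $X(-\infty)=X_M$ and $X(\infty)=0$. Any two solutions of the second kind differ by a transformation $T_k$.
\end{prop}

\begin{proof}
The solution is radial by Theorem C-1. Since $K>0$, we have $\ell=0$, so Lemma \ref{conv} applies at both ends. Now $F=X^p+MY^q$ and $Y\ge0$ on $\R$, and \eqref{energy} holds on $\R$ without the error term.

The value of $E$ is $0$ at the equilibrium $X=0$. It is negative at $X=X_M$, because $g<0$ on $(0,X_M)$. If the two limits of $X$ coincide, then $E$ is constant, $X_t\equiv0$ and $u=U_M$. Otherwise the monotonicity of $E$ gives $X(-\infty)=X_M$ and $X(\infty)=0$.

In the latter case, $(X,Y)$ lies on the stable manifold of the origin for the $C^1$ vector field
\[
\bigl(\beta X-Y,\ -KY+|X|^{p-1}X+M|Y|^q\bigr).
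\]
The origin is a saddle with eigenvalues $\beta$ and $-K$. Its stable manifold contains two nonconstant orbits, which approach it along the directions $\pm(1,N-2)$. Only one of them does so with $X>0$. Hence $X$ is unique up to a translation in $t$, which corresponds to $T_k$.
\end{proof}

Theorem B follows from Proposition \ref{glob} and \eqref{W}.

\section{The cases $M<0$ and $p>\frac{N+2}{N-2}$}

We fix $(p_0,M_0)$ as in Theorem D and take $R=1$ by scaling. In this section, ``near $(p_0,M_0)$'' refers to a sufficiently small neighbourhood in the set of parameters $(p,M)$. The solutions need no longer be superharmonic, but \eqref{sys} and Lemma \ref{rem} remain valid.

\subsection{Uniform estimates}

\begin{lemma}\label{unif}
There is a constant $C$ such that, for $(p,M)$ near $(p_0,M_0)$, every positive solution of \eqref{E} in $B_1\setminus\{0\}$ satisfies
\begin{equation}\label{ub}
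u\le Cr^{-\beta},\qquad|\nabla u|\le\frac{Cu}r\qquad\text{for }0<r\le\tfrac14 .
\end{equation}
\end{lemma}

\begin{proof}
We use the doubling lemma of Pol\'a\v cik, Quittner and Souplet \cite[Lemma 5.1]{PQS}. It states the following. Let $\Phi$ be positive and locally bounded in an open set $\mathcal O\ne\R^N$, and suppose that $\Phi(y)\dist(y,\partial\mathcal O)>2j$ at some point $y$. Then there is a point $x$ with the same property such that $\Phi\le2\Phi(x)$ in $B_{j/\Phi(x)}(x)$.

Take $\mathcal O=B_1\setminus\{0\}$ and $\Phi=u^{\frac{p-1}2}+|\nabla u|^{\frac{p-1}{p+1}}$. If $\Phi\dist(\cdot,\partial\mathcal O)$ were not uniformly bounded, we would find solutions $u_j$, with parameters tending to $(p_0,M_0)$, and points $x_j$ as above. We translate $x_j$ to the origin and apply $T_k$ with $k=1/\Phi_j(x_j)$. The new solutions satisfy $\Phi(0)=1$ and $\Phi\le2$ in $B_j$. By elliptic estimates, a subsequence converges to a nontrivial nonnegative solution in $\R^N$ with parameters $(p_0,M_0)$. It is positive by the strong maximum principle, and this contradicts Proposition \ref{glob}.

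Therefore $\Phi\le C/r$ for $r\le\frac12$. So $u$ solves a linear equation $\Delta u+b\cdot\nabla u+cu=0$ with $|b|\le C/r$ and $|c|\le C/r^2$. The Harnack inequality and the interior gradient estimate give the second bound in \eqref{ub}.
\end{proof}

By \eqref{ub}, the values of $u$ on $\partial B_r$ are uniformly comparable with $\bar u(r)$, and for $t\le-\ln4$ we have
\begin{equation}\label{ub2}
X\le C,\qquad|\sigma|\le C,\qquad|F|\le CX^q .
\end{equation}
Moreover, any sequence $T_{k_j}[u_j]$ with $k_j\to0$ is relatively compact in $C^2_{\rm loc}(\R^N\setminus\{0\})$.

\begin{lemma}\label{lowb}
There is $\delta'>0$ such that, for $(p,M)$ near $(p_0,M_0)$, every positive solution with a nonremovable singularity satisfies $\liminf_{t\to-\infty}X(t)\ge\delta'$.
\end{lemma}

\begin{proof}
{\it Step 1.} Fix $\gamma<\min\{\frac12,K\}$ satisfying the conditions of Lemma \ref{rem} for all parameters near $(p_0,M_0)$. By \eqref{sys} and \eqref{ub2}, there are $\delta\in(0,X_{M_0})$ and $c>0$ such that, whenever $X\le\delta$,
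\[
\sigma_t\ge c\ \text{ if }\sigma\le-\gamma,\qquad\sigma_t\le-c\ \text{ if }\gamma\le\sigma\le N-2-\gamma .
\]
Suppose that $X\le\delta$ on some half-line $(-\infty,t_0]$. If $\sigma<-\gamma$ at a point of this half-line, then $\sigma\to-\infty$ as $t\to-\infty$, against \eqref{ub2}. If $\sigma>\gamma$ at such a point, then $\sigma\ge N-2-\gamma$ for all sufficiently negative $t$. In that case $X_t/X\le\gamma-K<0$, and $X$ is unbounded, which is again impossible.

Hence $|\sigma|\le\gamma$ and $\bar u\le Cr^{-\gamma}$, and the singularity is removable by Lemma \ref{rem}. So, for a nonremovable singularity, $X>\delta$ at arbitrarily negative times.

{\it Step 2.} Suppose that the lemma is false. There are then solutions $u_j$ with nonremovable singularities, with parameters tending to $(p_0,M_0)$, such that $\liminf_{t\to-\infty}X_j(t)<1/j$. By Step 1, for large $j$ we can choose $s_j<t_j<-j$ with
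\[
X_j(s_j)<\frac1j,\qquad X_j\le\delta\ \text{ on }[s_j,t_j],\qquad X_j(t_j)=\delta .
\]
Since $(\ln X_j)_t$ is uniformly bounded, $t_j-s_j\to\infty$. A subsequence of $T_{e^{t_j}}[u_j]$ converges to a positive solution in $\R^N\setminus\{0\}$, with parameters $(p_0,M_0)$, such that $X\le\delta<X_{M_0}$ on $(-\infty,0]$. This contradicts Proposition \ref{glob}.
\end{proof}

\subsection{Proof of Theorem D}

Let $u$ have a nonremovable singularity. Every limit point $v$ of $T_k[u]$ as $k\to0$ is a solution in $\R^N\setminus\{0\}$ which satisfies \eqref{ub} for all $r>0$ and $X\ge\delta'$ on $\R$. It suffices to prove that, near $(p_0,M_0)$, the only such solution is $U_M$.

Otherwise, let $v_j\ne U_{M_j}$ be such solutions, with parameters $(p_j,M_j)\to(p_0,M_0)$. By Proposition \ref{glob} and the lower bound on $X$, every limit point of $T_{k_j}[v_j]$, for any choice of $k_j>0$, is $U_{M_0}$. Hence the functions
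\[
\psi_j(t,\omega)=e^{\beta_jt}(v_j-U_{M_j})(e^t\omega)
\]
tend to $0$ in $C^1$, uniformly on the cylinder $\R\times S^{N-1}$.

On the cylinder, equation \eqref{E} for $V=r^\beta u$ takes the form
\[
V_{tt}+LV_t+\Delta'V-\beta KV+V^p+M\bigl((\beta V-V_t)^2+|\nabla'V|^2\bigr)^{q/2}=0,
\]
where $\Delta'$ and $\nabla'$ are the Laplacian and the gradient on $S^{N-1}$. Thus $\psi_j$ solves a linear equation whose coefficients converge uniformly to those of the linearization at $X_{M_0}$. We divide $\psi_j$ by its supremum norm and translate in $t$ so that its modulus is at least $\frac12$ at a point of $\{t=0\}$. In the limit we obtain a bounded solution $\psi\not\equiv0$ of
\[
\psi_{tt}-\tau\psi_t+\Delta'\psi+(N-2-\tau)\psi=0,\qquad\tau=qM(\beta X_M)^{q-1}-L,
\]
where all the constants are evaluated at $(p_0,M_0)$.

By \eqref{range}, $\tau>0$. Using $g(X_M)=0$, we also find
\[
N-2-\tau=(p-1)X_M^{p-1}+(q-1)M\beta^qX_M^{q-1}>0 .
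\]
So $0<N-2-\tau<N-1$, and this number is not an eigenvalue of $-\Delta'$. For an eigenvalue $\lambda_i$ of $-\Delta'$, the polynomial
\[
\zeta^2-\tau\zeta+N-2-\tau-\lambda_i
\]
therefore has no root on the imaginary axis. Since $\psi$ is bounded, all its components on the spherical harmonics vanish. This contradiction proves the theorem. \qed

\end{document}
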